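# Nonlinear sampling recovery in Bochner spaces: reduced basis rates for parametric PDEs from a black-box solver

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a non-intrusive method can approximate the solution of an affine-parametric equation at the rate of the Kolmogorov widths of its solution manifold, which is the rate of intrusive reduced basis methods. The method knows the scalar functions of the parameter in which the equation is linear, but not the operators or the right-hand side. It is a least squares method for a lifted solution, and it carries a computable error bound. For each individual equation, the widths of the lifted solution determine the best rate that solver calls can guarantee. With $m$ affine terms, being non-intrusive costs a factor of order $m$ in the number of calls, and this factor cannot be avoided. For elliptic PDEs in $d$ space dimensions with analytic affine or log-normal inputs and infinitely many parameters, $n$ calls give the error $\exp(-cn^{1/(2d)})$. On the same class, $n$-term polynomial approximation cannot do better than $\exp(-C(\log n)^{1+1/d})$.

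## 1. Introduction and main results

A method for a parametric PDE is non-intrusive if it only calls an existing solver at selected parameter values. It is intrusive if it works with the operator itself. How much accuracy is lost by being non-intrusive is a basic question of Computational Uncertainty Quantification; see the survey [10].

For polynomial approximation the answer is largely known. Bartel and Dũng [4] transferred the sampling theorem of Dolbeault, Krieg and Ullrich [14] to Bochner spaces. Under weighted summability with exponent $q<2$ they obtained the error $n^{-1/q}$ from $n$ solver calls, which is the rate of intrusive polynomial methods [3]. A constructive version of the sampling theorem is given in [9], and recent results for sparse grids in [15]. For classes defined by holomorphy alone, lower bounds valid for all algorithms are proved in [1].

There is a stronger intrusive benchmark. Reduced basis methods converge at the rate of the Kolmogorov widths of the solution manifold [5, 13]. These widths are bounded by the errors of polynomial approximation and can be much smaller [2]; see also [19]. However, reduced basis methods use the operator twice: to select the snapshots, and to compute a Galerkin projection.

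Non-intrusive substitutes include two-grid methods [7], regression of the reduced coefficients [17], operator inference [21], and rational interpolation [18, 22]. We know of no result showing that a surrogate built only from solver outputs attains the rate of the widths for equations with several parameters. We prove such a result here and determine the price.

Let $(U,\Sigma,\mu)$ be a probability space. For a Hilbert-valued function $v$ on $U$, let $\|v\|_2$ be its Bochner norm and let $\|v\|_\infty:=\sup_{y\in U}\|v(y)\|$. Throughout, $p\in\{2,\infty\}$ and

$$
d_k(v)_p:=\inf_{\dim W\le k}\big\|\operatorname{dist}(v(\cdot),W)\big\|_p ,\qquad
D_n(v)_p:=\Big(\prod_{j=1}^n d_{\lfloor j/2\rfloor}(v)_p\Big)^{1/n}.
$$

Thus $d_k(v)_\infty$ is the Kolmogorov width of $v(U)$, and $d_k(v)_2$ is the error of the proper orthogonal decomposition. The geometric mean $D_n$ inherits the usual rates. From $\lfloor j/2\rfloor+1\ge j/2$ and $n!\ge(n/e)^n$ we get

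$$
\begin{aligned}
d_k\le M(k+1)^{-s}\ \ \forall k\quad&\Longrightarrow\quad D_n\le M(2e/n)^{s},\\
d_k\le Me^{-c(k+1)^\alpha}\ \ \forall k\quad&\Longrightarrow\quad D_n\le M\exp\Big(-\frac{c}{1+\alpha}\,(n/2)^\alpha\Big).
\end{aligned}\tag{1.1}
$$

Let $X$ and $H$ be real separable Hilbert spaces. Write $\bar x:=(x,1)\in X\oplus\mathbb R$, and let $E:=H\otimes(X\oplus\mathbb R)$ be the Hilbert tensor product. The prior knowledge consists of measurable maps $\theta:U\to H$ with $\|\theta(y)\|=1$ and $\kappa:U\to[1,\infty)$.

We say that $u:U\to X$ belongs to $\mathcal P(\theta,\kappa)$ if there are a Hilbert space $Y$ and a linear operator $B:E\to Y$ with $\|B\|\le1$ such that, for all $y\in U$ and $x\in X$,

$$
B\big(\theta(y)\otimes\bar u(y)\big)=0,\qquad
\|x\|\le\kappa(y)\,\big\|B\big(\theta(y)\otimes(x,0)\big)\big\|. \tag{1.2}
$$

The operator $B$ is unknown. Condition (1.2) says that $u(y)$ solves a stable linear equation whose data depend linearly on $\theta(y)$. It implies that $\|u(y)\|\le\kappa(y)$. It also implies that $u(y)$ is a continuous function of $\theta(y)$, so $u$ is measurable.

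The basic example is a well-posed equation

$$
A(y)u(y)=f(y),\qquad A(y)=\sum_j\vartheta_j(y)A_j,\qquad f(y)=\sum_j\vartheta_j(y)f_j, \tag{1.3}
$$

with known scalar functions $\vartheta_j$, unknown operators $A_j:X\to Y$ and unknown $f_j\in Y$. Suppose that $N^2:=\sum_j(\|A_j\|^2+\|f_j\|^2)$ is finite. Then (1.2) holds with

$$
\theta=\frac{\vartheta}{|\vartheta|},\qquad
B\sum_je_j\otimes(x_j,s_j)=\frac1N\sum_j(A_jx_j-s_jf_j),\qquad
\kappa(y)\ge N|\vartheta(y)|\,\|A(y)^{-1}\|. \tag{1.4}
$$

The central object of this paper is the *lifted solution*

$$
\Phi(y):=\theta(y)\otimes\bar u(y)\in E .
$$

We now state the main results, for simplicity with constant $\kappa$. We construct an approximation $S_nu$ and a function $\eta_n$ from $n$ adaptively chosen samples of $u$. The construction uses only $\theta$ and inner products of the samples, and it satisfies

$$
\|u-S_nu\|_p\le\kappa\|\eta_n\|_p\le12\,\kappa^2D_n(\Phi)_p . \tag{1.5}
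$$

For $p=2$ the points are random, and the second inequality holds with probability at least $1-4^{-n}$.

To assess optimality, define the local sampling width

$$
\varrho_n(u)_p:=\inf_{y_1,\dots,y_n}\ \inf_g\ \sup\big\{\|v-g\|_p:\ v\in\mathcal P(\theta,3\kappa),\ v(y_i)=u(y_i)\text{ for all }i\big\}.
$$

No method can guarantee a smaller error on this class after $n$ calls for this particular $u$, even if its points are chosen with full knowledge of $u$. For every uniquely solvable equation with infinite-dimensional $Y$ we prove

$$
\frac1{6\kappa}\,d_n(\Phi)_p\ \le\ \varrho_n(u)_p\ \le\ 36\,\kappa^2D_n(\Phi)_p . \tag{1.6}
$$

If (1.3) has $m$ terms, then $d_{m(k+1)}(\Phi)_p\le d_k(u)_p$. Hence $n$ black-box calls achieve the algebraic or exponential rate of a reduced basis of dimension proportional to $n/m$. The parameters need not be ordered by importance, and no smoothness of $y\mapsto u(y)$ is used.

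For the affine and log-normal diffusion equations considered in [4], with analytic periodic data in $d$ space dimensions and infinitely many parameters, (1.5) gives

$$
\|u-S_nu\|_p\le C\exp\big(-cn^{1/(2d)}\big).
$$

In this setting [4] yields every algebraic rate, and superalgebraic polynomial rates go back to [24]. We show that no $n$-term polynomial approximation can beat $\exp(-C(\log n)^{1+1/d})$ on this class. In the affine case, no linear sampling algorithm can either. The number of calls needed for accuracy $\varepsilon$ thus drops to $O(\log^{2d}(1/\varepsilon))$, whereas those methods need more than any power of $\log(1/\varepsilon)$.

The results have the following limits.

- If the expansion functions decay only algebraically, we recover the known uniform rate, but we do not improve the mean-square rate of [4].
- The lower bound in (1.6) concerns all equations with the given $\theta$, not only diffusion equations.
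- We count solver calls, not the arithmetic spent on choosing the points. Section 5 gives a variant with plain Monte Carlo points.

The closest earlier methods are operator inference [21], which fits unknown operators to data, and the minimal rational interpolation of Pradovera [22], which treats one parameter through the Gram matrix of the snapshots. Recovering a function by minimizing a quadratic form built from moments of its graph appears in [20]. Our analysis of the point selection uses the determinant technique of [13] and the adaptive sampling of [8, 12]. The new step is Lemma 2.2. It shows that the data alone provide a two-sided estimate for the distance of $\Phi(y)$ from the lifted snapshots, and that this distance controls the error.

Section 2 proves (1.5) and (1.6). Section 3 treats elliptic PDEs, and Section 4 parabolic and nonlinear PDEs. Section 5 discusses constructiveness and inexact solvers.

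**Notations.** The symbol $|\cdot|$ denotes the Euclidean or $\ell_2$ norm, and also Lebesgue measure. The unit vectors of $\ell_2$ are $e_j$. The letters $c,C$ denote positive constants that may change from line to line and do not depend on the number of samples.

## 2. Sampling recovery in Bochner spaces

### 2.1. Least squares approximation of the lifted solution

Let $u\in\mathcal P(\theta,\kappa)$ and $y_1,\dots,y_n\in U$. Put $u_i:=u(y_i)$ and

$$
W_n:=\operatorname{span}\{\Phi(y_1),\dots,\Phi(y_n)\},\qquad \delta_n(y):=\operatorname{dist}(\Phi(y),W_n),
$$

with $W_0:=\{0\}$. The samples determine $W_n$, but not $\delta_n$. We define

$$
\eta_n(y):=\min_{x\in X}\operatorname{dist}\big(\theta(y)\otimes\bar x,\,W_n\big), \tag{2.1}
$$

and let $S_nu(y)$ be the minimizer given by the next lemma. In particular $\eta_0=1$ and $S_0u=0$.

**Lemma 2.1.** *Fix $y\in U$. Let $t_i:=\langle\theta(y),\theta(y_i)\rangle$, $T_{il}:=\langle\theta(y_i),\theta(y_l)\rangle$ and*

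$$
M_{il}:=T_{il}+(T_{il}-t_it_l)\langle u_i,u_l\rangle,\qquad c:=M^+t,
$$

*where $M^+$ is the pseudo-inverse. Then the minimum in (2.1) is attained, with*

$$
S_nu(y)=\sum_{i=1}^nc_it_i\,u_i,\qquad \eta_n(y)^2=1-c\cdot t .
$$

*Proof.* We have to minimize over $x\in X$ and $c\in\mathbb R^n$ the quantity

$$
\Big\|\theta(y)\otimes x-\sum_ic_i\,\theta(y_i)\otimes u_i\Big\|^2+\Big\|\theta(y)-\sum_ic_i\,\theta(y_i)\Big\|^2 .
$$

Split $\theta(y_i)$ into $t_i\theta(y)$ and a part orthogonal to $\theta(y)$. For fixed $c$, the optimal $x$ is then $\sum_ic_it_iu_i$, and the resulting value is $1-2c\cdot t+c^\top Mc$. This quadratic function is nonnegative, so it attains its minimum at $c=M^+t$. ∎

Evaluating the surrogate therefore takes one $n\times n$ linear system and no solver call. The formula also shows that $\eta_n(y)$ is jointly measurable in $y,y_1,\dots,y_n$.

**Lemma 2.2.** *For all sample points and all $y\in U$,*

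$$
\|u(y)-S_nu(y)\|\le\kappa(y)\,\eta_n(y),\qquad
\eta_n(y)\le\delta_n(y)\le2\kappa(y)\,\eta_n(y). \tag{2.2}
$$

*Proof.* By (1.2), $B$ vanishes on $W_n$ and on $\Phi(y)$. Hence, for every $x\in X$,

$$
\|x-u(y)\|\le\kappa(y)\big\|B\big(\theta(y)\otimes\bar x\big)\big\|\le\kappa(y)\operatorname{dist}\big(\theta(y)\otimes\bar x,W_n\big).
$$

The choice $x=S_nu(y)$ gives the first inequality. The second holds because $x=u(y)$ is admissible in (2.1). Finally,

$$
\delta_n(y)\le\eta_n(y)+\|u(y)-S_nu(y)\|\le(1+\kappa(y))\,\eta_n(y).\qquad∎
$$

### 2.2. Convergence rates

Put $z_i:=\|\kappa^2\eta_i\|_p$. Given $y_1,\dots,y_i$, the next point is selected by one of two rules.

- **(G)** If $p=\infty$, choose $y_{i+1}$ with $(\kappa^2\eta_i)(y_{i+1})\ge z_i/2$.
- **(R)** If $p=2$, draw $y_{i+1}$ from the probability measure $z_i^{-2}\kappa^4\eta_i^2\,d\mu$.

If $z_i=0$, the recovery is exact and further points are arbitrary. Both rules are unchanged when $\kappa$ is multiplied by a constant. In particular, a constant $\kappa$ need not be known.

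**Lemma 2.3.** *Let $\Phi$ be any measurable map into a separable Hilbert space with $\|\kappa^2\Phi\|_p<\infty$, and define $\delta_i$ as above. Let $\eta_i$ be functions determined by $y_1,\dots,y_i$, jointly measurable if $p=2$, with $\eta_i\le\delta_i\le2\kappa\eta_i$. Then the rules above give*

$$
\|\kappa\delta_n\|_p\le12\,D_n(\kappa^2\Phi)_p .
$$

*For $p=2$ this holds with probability at least $1-4^{-n}$.*

*Proof.* Write $\phi:=\kappa^2\Phi$, $d_k:=d_k(\phi)_p$, $D_n:=D_n(\phi)_p$ and $\epsilon_n:=\|\kappa\delta_n\|_p$. Since $\delta_n\le\delta_i$ for $i\le n$, we have

$$
\epsilon_n\le2z_i,\qquad 0\le i<n. \tag{2.3}
$$

Let $\Gamma$ be the Gram matrix of $\phi(y_1),\dots,\phi(y_n)$. Its determinant is the product of the squared distances of each vector from the span of its predecessors. Therefore

$$
\prod_{i=0}^{n-1}(\kappa^2\eta_i)(y_{i+1})^2\le\det\Gamma. \tag{2.4}
$$

*The case $p=\infty$.* Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\Gamma$. For $k=\lfloor j/2\rfloor$,

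$$
\frac j2\,\lambda_j\le\sum_{l>k}\lambda_l=\min_{\dim W\le k}\sum_{i=1}^n\operatorname{dist}(\phi(y_i),W)^2\le n\,d_k^2 . \tag{2.5}
$$

Hence $\det\Gamma\le(2n)^nD_n^{2n}/n!\le(2e)^nD_n^{2n}$. Combining this with (G), (2.3) and (2.4) gives $\epsilon_n\le4\sqrt{2e}\,D_n\le12D_n$.

*The case $p=2$.* Write $\phi=\sum_j\sqrt{\lambda_j}\,\xi_jw_j$, where $(\xi_j)$ is orthonormal in $L_2(\mu)$, $(w_j)$ is orthonormal, and $\lambda_1\ge\lambda_2\ge\dots$. Then $d_k^2=\sum_{j>k}\lambda_j$. As in (2.5), $\lambda_j\le2d_{\lfloor j/2\rfloor}^2/j$.

On the event that all $z_i$ are positive, the density of $(y_1,\dots,y_n)$ with respect to $\mu^{\otimes n}$ is $\prod_{i<n}z_i^{-2}(\kappa^2\eta_i)(y_{i+1})^2$. By (2.4) and the Cauchy–Binet formula,

$$
\mathbb E\prod_{i<n}z_i^2\le\int\det\Gamma\,d\mu^{\otimes n}=n!\sum_{j_1<\dots<j_n}\lambda_{j_1}\cdots\lambda_{j_n}.
$$

For every $s>0$, the last sum is at most

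$$
s^{-n}\prod_j(1+s\lambda_j)\le e^{sd_n^2}\prod_{j\le n}(s^{-1}+\lambda_j).
$$

Take $s=n/d_n^2$, or let $s\to\infty$ if $d_n=0$. Then $s^{-1}+\lambda_j\le3d_{\lfloor j/2\rfloor}^2/j$ for $j\le n$. By (2.3),

$$
\mathbb E\,\epsilon_n^{2n}\le4^n(3e)^nD_n^{2n}\le(6D_n)^{2n}.
$$

Markov's inequality completes the proof. ∎

Lemmata 2.2 and 2.3 give the main upper bound.

**Theorem 2.1.** *Let $u\in\mathcal P(\theta,\kappa)$ and $\|\kappa^3\|_p<\infty$. Select the points by (G) if $p=\infty$ and by (R) if $p=2$. Then, for every $n\ge1$,*

$$
\|u-S_nu\|_p\le\|\kappa\eta_n\|_p\le12\,D_n(\kappa^2\Phi)_p .
$$

*For $p=2$ the first inequality always holds, and the second holds with probability at least $1-4^{-n}$.*

The theorem is also useful when the widths decay irregularly. If $d_k\le\varepsilon\le d_0/e$ for some $k\ge1$, then $D_n\le\varepsilon(d_0/\varepsilon)^{2k/n}\le e\varepsilon$ as soon as $n\ge2k\log(d_0/\varepsilon)$.

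We next compare the widths of $\Phi$ with those of $u$. Note that $d_{k+1}(\bar u)_p\le d_k(u)_p$.

**Lemma 2.4.**

1. *If $\dim H=m$, then $d_{mk}(\Phi)_p\le d_k(\bar u)_p$.*
2. *If $H=\ell_2$, $|\theta_j(y)|\le\omega_j$ for all $y$, and $\sum_jn_j\le n$, then $d_n(\Phi)_p^2\le\sum_j\omega_j^2\,d_{n_j}(\bar u)_p^2$.*
3. *For finite-dimensional subspaces $H'\subset H$ and $X'\subset X$,*

$$
\operatorname{dist}\big(\Phi(y),H'\otimes(X'\oplus\mathbb R)\big)\le\operatorname{dist}(\theta(y),H')\,\|\bar u(y)\|+\operatorname{dist}(u(y),X').
$$

*Proof.* For the first two claims use the spaces $H\otimes W$ and $\bigoplus_je_j\otimes W^{(j)}$, where $W$ and $W^{(j)}$ are nearly optimal for $\bar u$ and have dimensions at most $k$ and $n_j$. For the third, project the two tensor factors one after the other. ∎

**Corollary 2.1.** *Let $\dim H=m$ and let $\kappa$ be constant. The following hold in the sense of Theorem 2.1.*

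1. *If $d_k(\bar u)_p\le M(k+1)^{-s}$ for all $k\geq0$, then*
$$\|u-S_nu\|_p\le12\,\kappa^2M\,(2em/n)^{s}.$$
2. *If $d_k(\bar u)_p\le Me^{-c(k+1)^\alpha}$ for all $k\geq0$, then*
$$\|u-S_nu\|_p\le12\,\kappa^2M\exp\Big(-\frac c{1+\alpha}\Big(\frac n{2m}\Big)^\alpha\Big).$$

*Proof.* We have $d_k(\Phi)_p\le d_{\lfloor k/m\rfloor}(\bar u)_p$ and $\lfloor k/m\rfloor+1\ge(k+1)/m$. Now apply (1.1). ∎

### 2.3. Optimality

**Theorem 2.2.** *Let $\kappa$ be constant and let $u\in\mathcal P(\theta,\kappa)$. Assume that $\dim Y=\infty$ and that the operators $x\mapsto B(\theta(y)\otimes(x,0))$ map $X$ onto $Y$. Then for any points $y_1,\dots,y_n$ there is $v\in\mathcal P(\theta,3\kappa)$ such that*

$$
v(y_i)=u(y_i)\quad(1\le i\le n),\qquad \|u(y)-v(y)\|\ge\frac{\delta_n(y)}{3\kappa}\quad(y\in U).
$$

*Consequently, (1.6) holds.*

*Proof.* Let $Q$ be the orthogonal projection onto $W_n^\perp$, and let $J:E\to Y$ be a linear isometry. Put

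$$
B':=\frac23\Big(B+\frac1{2\kappa}JQ\Big),\qquad A'(y)x:=B'\big(\theta(y)\otimes(x,0)\big).
$$

Then $\|B'\|\le1$. By a Neumann series, $A'(y)$ is invertible and $\|A'(y)^{-1}\|\le3\kappa$. So the equation $B'(\theta(y)\otimes\bar v(y))=0$ defines some $v\in\mathcal P(\theta,3\kappa)$, and

$$
A'(y)\big(u(y)-v(y)\big)=B'\Phi(y)=\frac1{3\kappa}JQ\Phi(y).
$$

The right side vanishes at the sample points and has norm $\delta_n(y)/(3\kappa)$. Since $\|A'(y)\|\le1$, the first assertion follows.

Every $g$ is therefore at distance at least $\|\delta_n\|_p/(6\kappa)\ge d_n(\Phi)_p/(6\kappa)$ from $u$ or from $v$. This is the lower bound in (1.6).

For the upper bound, take points for which Theorem 2.1 holds and put $g=S_nu$. Every $v\in\mathcal P(\theta,3\kappa)$ with the same samples has the same $S_nv$ and $\eta_n$. Lemma 2.2 then gives $\|v-g\|_p\le3\kappa\|\eta_n\|_p\le36\kappa^2D_n(\Phi)_p$. ∎

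The factor $m$ in Corollary 2.1 cannot be avoided.

**Corollary 2.2.** *Let $m\ge2$, $U=[-1,1]^{m-1}$ and $\vartheta(y)=(1,y_1,\dots,y_{m-1})$. Consider the uniformly well-posed equations (1.3) whose solutions span a space of dimension at most $k$. Rule (G) recovers each of them exactly after at most $m(k+1)$ calls. For one of them, no set of fewer than $(m-1)k$ samples determines the solution.*

*Proof.* Each step of (G) with $z_i>0$ enlarges $W_i$, and the vectors $\Phi(y)$ span a space of dimension at most $m(k+1)$. This proves the first claim.

For the second, let $X=Y=\mathbb R^k$ and consider the equations $(1+\gamma_ly_1)u^{(l)}=1$, $1\le l\le k$, with distinct $\gamma_l\in(0,1/2]$. Among the coordinates of $\vartheta\otimes\bar u$ are the functions

$$
\frac1{1+\gamma_ly_1},\qquad \frac{y_j}{1+\gamma_ly_1}\qquad(2\le j\le m-1,\ 1\le l\le k).
$$

These $(m-1)k$ functions are linearly independent. With fewer samples, $Q\Phi(y^*)\ne0$ for some $y^*$. Repeat the preceding proof with a contraction $J:E\to\mathbb R^k$ such that $JQ\Phi(y^*)\neq0$. It yields an equation on $\mathbb R^k$ with the same samples and a different solution at $y^*$. ∎

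## 3. Applications to parametric elliptic PDEs

### 3.1. Introductory remarks

Consider the diffusion equation

$$
-\operatorname{div}\big(a(y)\nabla u(y)\big)=f. \tag{3.1}
$$

It is posed either on a bounded Lipschitz domain $D\subset\mathbb R^d$ with $V=H^1_0(D)$, or on the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ with normalized measure. On the torus, $V$ consists of the $H^1$ functions of mean zero, and $f$ has mean zero. We take $X=V$ with $\|v\|_V=\|\nabla v\|_{L_2}$, and $Y=V'$.

In the affine case, $U=[-1,1]^\infty$ and

$$
a(y)=a_0+\sum_{j\ge1}y_j\psi_j,\qquad \sum_j|\psi_j|\le a_0-a_{\min},\qquad a_{\min}>0,\quad a_0\in L_\infty . \tag{3.2}
$$

In the log-normal case, the $y_j$ are independent standard Gaussian variables and

$$
a(y)=e^{g(y)},\qquad g(y)=\sum_{j\ge1}y_j\psi_j . \tag{3.3}
$$

In both cases let $\|\psi_j\|_{L_\infty}\le b_j$, where $b_j>0$ and $b\in\ell_1$.

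Choose positive weights with $\omega\in\ell_2$ and $(b_j/\omega_j)\in\ell_2$, and put

$$
\vartheta(y):=(1,\omega_1y_1,\omega_2y_2,\dots),\qquad\theta:=\vartheta/|\vartheta|. \tag{3.4}
$$

The affine problem has the form (1.3), with $\|A_j\|\le b_j/\omega_j$ for $j\ge1$. By (1.4), its solution lies in $\mathcal P(\theta,\kappa)$ with a constant $\kappa$. The algorithm uses the weights $\omega_j$, but not $a_0$, $\psi_j$ or $f$.

### 3.2. Convergence rates

**Theorem 3.1.** *Consider (3.1) with (3.2), and select the points by (G).*

1. *If there are $m-1$ parameters and $\omega_j=1$, then Corollary 2.1 holds with $\kappa=Cm$, where $C$ depends only on $a_{\min}$, $\|a_0\|_{L_\infty}$ and $\|f\|_{V'}$.*
2. *If $b\in\ell_r$ with $0<r<1$, and $\omega_j=b_j^{1-r/2}$, then $\|u-S_nu\|_\infty\le Cn^{-(1/r-1)}$.*

*Proof.* The first claim follows from (1.4), because $\|\psi_j\|_{L_\infty}\le\|a_0\|_{L_\infty}$ and $|\vartheta|\le\sqrt m$.

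For the second, put $s=1/r-1$. By [11], under (3.2) and $b\in\ell_r$ the best $k$-term Taylor approximation of $u$ has uniform error $O(k^{-s})$. Hence $d_k(\bar u)_\infty\le C(k+1)^{-s}$. Set $b_0=\omega_0=1$ and $n_j=\lfloor nb_j^r/\sum_lb_l^r\rfloor$. Lemma 2.4(2) gives

$$
d_n(\Phi)_\infty^2\le Cn^{-2s}\sum_jb_j^{2-r-2rs}=Cn^{-2s}\sum_jb_j^r .
$$

Apply Theorem 2.1 and (1.1). ∎

In the first statement, $d_k(u)_\infty$ is at most the worst approximation error of any finite element space of dimension $k$. So the black-box method inherits every spatial convergence rate that is uniform in $y$, and the passage to it costs only a power of $m$.

We turn to analytic data on the torus. For $\tau>0$ put

$$
\|h\|_{(\tau)}:=\sum_{\xi\in\mathbb Z^d}(1+|\xi|)\,e^{\tau|\xi|}\,|\hat h(\xi)| .
$$

This is a Banach algebra norm, and it dominates $\|h\|_{L_\infty}$ and $\|\nabla h\|_{L_\infty}$. We assume that, for some $\tau>0$,

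$$
\|f\|_{(\tau)}<\infty,\qquad \|a_0\|_{(\tau)}<\infty,\qquad \|\psi_j\|_{(\tau)}\le b_j:=C_0\exp(-c_0j^{1/d}). \tag{3.5}
$$

The last condition holds for the Karhunen–Loève expansion of a stationary periodic field with analytic covariance. Let $X_L\subset V$ consist of the trigonometric polynomials with frequencies $|\xi|\le L$. The next lemma uses exponential Fourier weights in the manner of [16].

**Lemma 3.1.** *Let $v\in V$ satisfy $-\Delta v=\nabla g\cdot\nabla v+h$, where $\|g\|_{(\tau)}\le\beta$ and $\|(e^{\tau|\xi|}\hat h(\xi))_\xi\|_{\ell_2}\le\gamma$. Then*

$$
\operatorname{dist}(v,X_L)\le e^{-\tau L}e^{\tau\beta}\big(\|v\|_V+\tau\gamma\big).
$$

*Proof.* Fix $R>0$. Put $w_s(\xi):=e^{s\min(|\xi|,R)}$ and $N(s):=\|w_s|\xi|\hat v\|_{\ell_2}$. For $0\le s\le\tau$ we have $w_s(\xi)\le e^{\tau|\zeta|}w_s(\xi-\zeta)$. The equation and Young's convolution inequality therefore give

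$$
N'(s)\le\|w_s|\xi|^2\hat v\|_{\ell_2}\le\beta N(s)+\gamma .
$$

By Gronwall's lemma, $N(\tau)\le e^{\tau\beta}(\|v\|_V+\tau\gamma)$. Let $R\to\infty$ and truncate the Fourier series. ∎

Besides (3.1), we consider the cell problem for a flow driven by a mean pressure gradient:

$$
\operatorname{div}\big(a(y)(\nabla u(y)+e_1)\big)=0,\qquad u(y)\in V. \tag{3.6}
$$

In the log-normal case put $\beta(y):=\sum_jb_j|y_j|$. We restrict $U$ to the set of full measure on which $\sum_jb_jy_j^2<\infty$.

**Theorem 3.2.** *Assume (3.5), and consider one of the following problems on $\mathbb T^d$.*

1. *Equation (3.1) with the affine input (3.2). Here $\theta$ is given by (3.4) with $\omega_j=\sqrt{b_j}$, and $p=\infty$.*
2. *Equation (3.1) with the log-normal input (3.3). Here $\theta(y)$ is the normalization of $(a(y),1)\in H^d(\mathbb T^d)\oplus\mathbb R$, $\kappa=Ce^{2\beta}$, and $p=2$.*
3. *Equation (3.6) with the log-normal input (3.3). Here $\theta$ is as in 1, $\kappa=Ce^{3\beta}|\vartheta|$, and $p=2$.*

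*Then the algorithm of Theorem 2.1 satisfies*

$$
\|u-S_nu\|_p\le C\exp\big(-cn^{1/(2d)}\big),
$$

*with probability at least $1-4^{-n}$ in cases 2 and 3.*

In case 2 the algorithm uses the coefficient that it passes to the solver. In cases 1 and 3 it does not know the functions $\psi_j$.

*Proof.* *Step 1: membership in $\mathcal P(\theta,\kappa)$.* Case 1 was treated in Section 3.1.

In case 2, define $B_0\big((h,s)\otimes(x,s')\big):=-\operatorname{div}(h\nabla x)-ss'f$. Let $(h_j)$ be an orthonormal basis of $H^d(\mathbb T^d)$. Point evaluations are uniformly bounded on this space, so $\sum_jh_j^2\le C$ pointwise. Hence

$$
\Big\|\sum_jh_j\nabla x_j\Big\|_{L_2}^2\le C\sum_j\|x_j\|_V^2,
$$

and $B_0$ is bounded on $E$. Moreover $\|a(y)\|_{H^d}\le C\|a(y)\|_{(\tau)}\le Ce^{\beta(y)}$ and $a(y)\ge e^{-\beta(y)}$. So (1.2) holds with $B=B_0/\|B_0\|$.

In case 3, divide (3.6) by $a(y)$. The equation becomes

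$$
A(y)u(y):=-\Delta u(y)-\nabla g(y)\cdot\nabla u(y)=\partial_1g(y),
$$

which is affine in $y$. It has the form (1.3) with $Y=H^{-1}(\mathbb T^d)$, and $N<\infty$ because $\sum_jb_j^2/\omega_j^2<\infty$. For $x\in V$,

$$
e^{-\beta}\|x\|_V^2\le\int e^{g}|\nabla x|^2=\langle A(y)x,e^{g}x\rangle\le Ce^{2\beta}\|A(y)x\|_Y\|x\|_V .
$$

This gives (1.2) with $B$ as in (1.4).

In cases 2 and 3, the variables $e^\beta$ and $|\vartheta|$ have moments of all orders, since $b\in\ell_1$. In particular $\|\kappa^3\|_2<\infty$.

*Step 2: approximation of $u$.* In case 2 apply Lemma 3.1 with $h=e^{-g}f$, and in case 3 with $h=\partial_1g$. In both cases $\|u(y)\|_V\le Ce^{2\beta(y)}$. Therefore

$$
\operatorname{dist}(u(y),X_L)\le Ce^{C\beta(y)}e^{-\tau L}.
$$

In case 1, the functions $a(y)$ extend holomorphically to a fixed strip, with uniformly bounded gradients. On a narrower strip, independent of $y$, their real parts exceed $a_{\min}/2$. There $\log a(y)$ is holomorphic and uniformly bounded. Hence $\sup_y\|\log a(y)\|_{(\tau')}<\infty$ for some $\tau'\in(0,\tau]$. Lemma 3.1 with $g=\log a(y)$ and $h=f/a(y)$ gives $\operatorname{dist}(u(y),X_L)\le Ce^{-\tau'L}$.

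*Step 3: approximation of $\theta$.* In cases 1 and 3, let $H'$ be spanned by $e_0,\dots,e_{L^d}$. Then

$$
\operatorname{dist}(\theta(y),H')^2\le\sum_{j>L^d}b_jy_j^2 .
$$

The right side is $O(e^{-cL})$, uniformly in case 1 and in $L_2(\mu)$ in case 3. In case 2, let $H'$ be the sum of $\mathbb R$ and the trigonometric polynomials with $|\xi|\le L$. Then $\operatorname{dist}(\theta(y),H')\le Ce^{\beta(y)}e^{-\tau L/2}$.

*Step 4.* The space $H'\otimes(X_L\oplus\mathbb R)$ has dimension $O(L^{2d})$. Lemma 2.4(3) and Hölder's inequality give

$$
d_k(\kappa^2\Phi)_p\le C\exp\big(-c(k+1)^{1/(2d)}\big).
$$

Theorem 2.1 and (1.1) complete the proof. ∎

### 3.3. Comparison with polynomial and linear methods

Let $\mu$ be the uniform measure in the affine case and the Gaussian measure in the log-normal case. Take $b_j$ as in (3.5) with $\sum_jb_j\le1/2$, and let $a_0=1$ and $f\ne0$. The constant functions $\psi_j=\epsilon_jb_j$, with $\epsilon_j=\pm1$, satisfy (3.5). Let $u_\epsilon$ be the corresponding solution of (3.1).

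**Theorem 3.3.** *For $n\ge2$, each of the following errors is at least $c\exp(-C(\log n)^{1+1/d})$:*

1. *the error $\|u_\epsilon-P\|_2$, for every $\epsilon$ and every combination $P$ of $n$ tensor Legendre or Hermite polynomials with coefficients in $V$;*
2. *in the affine case, the error $\sup_\epsilon\|u_\epsilon-\sum_{i=1}^nu_\epsilon(y_i)h_i\|_2$, for all points $y_i$ and all $h_i\in L_2(\mu)$.*

*Proof.* We have $u_\epsilon(y)=F_\epsilon(y)u_0$, where $u_0=(-\Delta)^{-1}f$ and $F_\epsilon(y)=G(\sum_j\epsilon_jb_jy_j)$. Here $G(s)=1/(1+s)$ in the affine case and $G(s)=e^{-s}$ in the log-normal case. Let $F$ correspond to the choice $\epsilon_j=1$ for all $j$.

Let $J$ be the least integer with $2^J>n$. For $S\subset\{1,\dots,J\}$, let $F_S$ be the component of $F$ that is odd in $y_j$ for $j\in S$ and even in the other variables among $y_1,\dots,y_J$. These $2^J$ components are mutually orthogonal.

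In the affine case, $F_S$ is $\prod_{j\in S}b_jy_j$ times an average of $G^{(\#S)}$ over points of $[-1/2,1/2]$. On this interval the derivative has constant sign and modulus at least $(2/3)^{\#S+1}$. In the log-normal case, $F_S$ is a product of hyperbolic sines, hyperbolic cosines and $\exp(-\sum_{j>J}b_jy_j)$, so $\|F_S\|_2\ge\prod_{j\in S}b_j$. In both cases,

$$
\|F_S\|_2\ge\lambda:=\frac23\prod_{j\le J}\frac{b_j}3\ge c\exp\big(-CJ^{1+1/d}\big).
$$

Each tensor Legendre or Hermite polynomial has a definite parity in every variable. A combination of $n<2^J$ of them therefore misses some parity class $S$. By symmetry, the signs $\epsilon$ do not affect the norms of the components. This proves the first claim.

For the second, let $Z$ be the span of the $h_i$. Average over $\epsilon_1,\dots,\epsilon_J$, with the other signs equal to $1$. Since $F_\epsilon=\sum_S(\prod_{j\in S}\epsilon_j)F_S$,

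$$
\mathbb E\operatorname{dist}(F_\epsilon,Z)^2=\sum_S\operatorname{dist}(F_S,Z)^2\ge\lambda^2(2^J-n)\ge\lambda^2 .
$$

The first inequality holds because the functions $F_S/\|F_S\|_2$ are orthonormal and $\dim Z\le n$. ∎

The first statement covers the least squares method of [4], polynomial sparse grids, compressed sensing in polynomial bases, and intrusive stochastic Galerkin methods.

## 4. Applications to parabolic and nonlinear PDEs

For a parabolic equation on a finite time interval $I$ with the coefficient (3.2), take

$$
X=L_2(I,V)\cap H^1(I,V'),\qquad Y=L_2(I,V')\times L_2(D),
$$

and $A(y)x=(\partial_tx-\operatorname{div}(a(y)\nabla x),\,x(0))$. This operator is affine in $y$ and uniformly invertible [23]. Hence Section 2 applies without change, with the widths of the space-time solutions.

For equations with a quadratic nonlinearity we use the lifting

$$
\Psi(y,x):=\theta(y)\otimes\bar x\otimes\bar x,\qquad\Phi(y):=\Psi(y,u(y)).
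$$

Let $\dim H=m$, and suppose that a bound $\|u\|_\infty\le R$ is known. Assume that for some unknown linear operator $B$ with $\|B\|\le1$ and some constant $\kappa\ge1$,

$$
B\Phi(y)=0,\qquad\|x-u(y)\|\le\kappa\|B\Psi(y,x)\|\quad\text{whenever }\|x\|\le R . \tag{4.1}
$$

Define $\eta_n(y):=\inf_{\|x\|\le R}\operatorname{dist}(\Psi(y,x),W_n)$. Let $S_nu(y)$ attain this infimum up to a factor of two. This is possible also when $\eta_n(y)=0$, because a minimizing sequence then converges to $u(y)$ by (4.1).

**Theorem 4.1.** *Assume (4.1), put $L:=2\sqrt{1+R^2}$, and select the points by (G). Then*

$$
\|u-S_nu\|_\infty\le24L\kappa^2D_n(\Phi)_\infty,\qquad d_{mk^2}(\Phi)_\infty\le L\,d_k(\bar u)_\infty .
$$

*Proof.* The map $\Psi(y,\cdot)$ is $L$-Lipschitz on the ball of radius $R$. The proof of Lemma 2.2 therefore gives

$$
\|u(y)-S_nu(y)\|\le2\kappa\,\eta_n(y),\qquad\eta_n\le\delta_n\le2L\kappa\,\eta_n .
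$$

Apply Lemma 2.3 with $L\kappa$ in place of $\kappa$. For the widths, use the space $H\otimes W\otimes W$ with $W$ nearly optimal for $\bar u$. ∎

An example is the stationary Navier–Stokes system on a bounded Lipschitz domain in dimension $d\in\{2,3\}$, with viscosity $\nu(y)\ge\nu_{\min}>0$ and force affine in finitely many bounded parameters. Let $X$ be the space of solenoidal fields in $H^1_0(D)^d$.

The convective term is bounded on the Hilbert tensor product. To see this, extend the functions by zero to a torus. By the Cauchy–Schwarz inequality for Fourier coefficients, the pointwise product is bounded from $H^1\otimes H^1$ to $L_2$, because

$$
\sup_\xi\sum_{\zeta\in\mathbb Z^d}(1+|\zeta|)^{-2}(1+|\xi-\zeta|)^{-2}\le\sum_{\zeta\in\mathbb Z^d}(1+|\zeta|)^{-4}<\infty .
$$

Let $C_D$ be the norm of the convective trilinear form. Testing the residual at $x$ with $w=x-u(y)$ gives at least $(\nu_{\min}-C_DR)\|w\|^2$. Thus (4.1) holds under the usual small-data condition $C_DR<\nu_{\min}$.

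## 5. Constructiveness and alternative sampling methods

Rules (G) and (R) require a maximization or a sampling step for $\eta_n$. We now show that independent samples can replace them, at a small loss in the analytic case. We need a standard estimate on propagation of smallness, and include its proof.

**Lemma 5.1.** *Let $h$ be holomorphic with $|h|\le1$ on $\{z\in\mathbb C:\operatorname{dist}(z,[0,1])<\rho\}$. Suppose that $|h|\le\varepsilon\le1$ on a set $G\subset[0,1]$ of positive measure. Then*

$$
|h(0)|\le\varepsilon^{\,c/\log(2/|G|)},
$$

*where $c$ depends only on $\rho$.*

*Proof.* By a conformal map that fixes $0$ and preserves the real axis, we may assume that the domain is the unit disc and that $G\subset[0,r]$, with $r=r(\rho)<1$. This changes $|G|$ by a bounded factor.

We may assume $h(0)\ne0$. By the Blaschke factorization, $-\log|h|$ is the sum of a nonnegative harmonic function and of the functions $\log|(1-\bar\zeta z)/(z-\zeta)|$, where $\zeta$ runs through the zeros of $h$. We claim that each summand $w$ satisfies

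$$
\frac1{|G|}\int_Gw\le C\log(2/|G|)\,w(0).
$$

For the harmonic function, and for zeros with $|\zeta|\ge(1+r)/2$, this follows from Harnack's inequality. For the other zeros, $w(z)\le\log(2/|z-\zeta|)$. The mean of this function over $G$ is at most $\log(4e/|G|)$, while $w(0)\ge\log(2/(1+r))$.

Summing gives $\log(1/\varepsilon)\le C\log(2/|G|)\log(1/|h(0)|)$. ∎

**Theorem 5.1.** *Let $u\in\mathcal P(\theta,\kappa)$ with constant $\kappa$, and let $y_1,\dots,y_n$ be independent with law $\mu$.*

1. *If $\varepsilon>(k+1)\,d_k(\Phi)_\infty$, then*
$$
\mathbb E\,\mu\{y:\|u(y)-S_nu(y)\|>\kappa\varepsilon\}\le\mathbb E\,\mu\{\delta_n>\varepsilon\}\le\frac k{n+1}.
$$
2. *In case 1 of Theorem 3.2, let $\mu$ be uniform and let $n\ge4k\ell$ with integers $k\ge2$ and $\ell\ge1$. Then, with probability at least $1-2^{-\ell}$,*
$$
\|u-S_nu\|_\infty\le C\exp\big(-ck^{1/(2d)}/\log k\big).
$$

*Proof.* *Part 1.* The first inequality is Lemma 2.2. For the second, we combine the classical maximal volume and leave-one-out arguments.

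Let $P$ be an orthogonal projection of rank at most $k$ with $\|\Phi-P\Phi\|_\infty\le\varepsilon/(k+1)$. Among $n+1$ points, choose at most $k$ whose vectors $P\Phi(y_i)$ form a basis of maximal volume for the span of all $n+1$ such vectors. By Cramer's rule, each remaining vector is a combination of the chosen ones with coefficients of modulus at most one.

Hence at most $k$ of the vectors $\Phi(y_i)$ are farther than $\varepsilon$ from the span of the others. Exchangeability gives the claim.

*Part 2.* By the proof of Theorem 3.2, we may apply Part 1 with $\varepsilon=C\exp(-ck^{1/(2d)})$. Apply it to $\ell$ disjoint batches of $4k$ points. By Markov's inequality, each batch alone achieves $\mu\{\delta_{4k}\le\varepsilon\}\ge1/2$ with probability at least $1/2$. So $\mu\{\delta_n\le\varepsilon\}\ge1/2$ with probability at least $1-2^{-\ell}$. We work on this event.

Let $Q$ be the projection onto $W_n^\perp$, and put $F:=Q(\vartheta\otimes\bar u)$. Then $\delta_n\le\|F(\cdot)\|\le C\delta_n$. Setting $y_j=0$ for $j>k$ changes $F$ by at most $C\exp(-ck^{1/d})$. Thus the restriction $F_k$ of $F$ to $[-1,1]^k$ has norm at most $\varepsilon':=C\exp(-ck^{1/(2d)})$ on a set $G$ containing half of the volume.

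By (3.2) and the complex Lax–Milgram lemma, $F_k$ extends holomorphically to a polydisc of radius $R>1$ and is bounded there. Both $R$ and the bound are independent of $k$ and $Q$.

Fix $y\in[-1,1]^k$ and use polar coordinates centred at $y$, as in [6]. The radial density is $ks^{k-1}\le k$. Hence there is a boundary point $y'$ such that $y+s(y'-y)\in G$ for a set of $s\in[0,1]$ of measure at least $1/(2k)$. Apply Lemma 5.1 to the normalized functions $s\mapsto\langle F_k(y+s(y'-y)),w\rangle$ with $\|w\|=1$. This gives

$$
\|F_k(y)\|\le C\exp\big(-ck^{1/(2d)}/\log k\big).
$$

The same bound follows for $\delta_n$, and Lemma 2.2 finishes the proof. ∎

Finally, we consider inexact solvers. A Galerkin solver in a fixed space solves a discrete equation of the form (1.3) exactly, so Section 2 applies to that equation. For a general solver, suppose that the outputs satisfy $\|\tilde u_i-u(y_i)\|\le\varepsilon$.

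Fix the budget $n$ and put $\tilde\Phi_l:=\theta(y_l)\otimes(\tilde u_l,1)$. For $i\le n$ define

$$
\tilde\eta_i(y)^2:=\min_{x\in X,\ c\in\mathbb R^i}\ \Big\|\theta(y)\otimes\bar x-\sum_{l\le i}c_l\tilde\Phi_l\Big\|^2+n\varepsilon^2(1+|c|^2), \tag{5.1}
$$

and let $\tilde S_iu(y)$ be the minimizing $x$. This amounts to adding $n\varepsilon^2I$ to the matrix in Lemma 2.1.

**Theorem 5.2.** *Let $u\in\mathcal P(\theta,\kappa)$ with constant $\kappa$, and select the points by (G) with $\tilde\eta_i$ in place of $\eta_i$. Then*

$$
\|u-\tilde S_nu\|_\infty\le16\,\kappa^2\prod_{j=1}^n\big(d_{\lfloor j/2\rfloor}(\Phi)_\infty+2\sqrt n\,\varepsilon\big)^{1/n}.
$$

*Proof.* We have $\|B\tilde\Phi_l\|\le\varepsilon$ and $\sum_l|c_l|\le\sqrt n\,|c|$. The proof of Lemma 2.2 therefore gives $\|u(y)-\tilde S_iu(y)\|\le\sqrt2\,\kappa\,\tilde\eta_i(y)$.

Define $\tilde\delta_i(y)$ by (5.1) with $x=u(y)$ fixed. It is nonincreasing in $i$, and $\tilde\eta_i\le\tilde\delta_i\le(1+\sqrt2\kappa)\tilde\eta_i$. Hence, for every $i<n$,

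$$
\|u-\tilde S_nu\|_\infty\le2\sqrt2\,\kappa\,(1+\sqrt2\kappa)\,\tilde\eta_i(y_{i+1}).
$$

Consider the vectors $\tilde\Phi_l\oplus\sqrt n\,\varepsilon\,e_l$. The distance of the $(i+1)$-st vector from the span of its predecessors is at least $\tilde\eta_i(y_{i+1})$. As in (2.5), the $j$-th eigenvalue of their Gram matrix is at most

$$
\frac{2n}j\big(d_{\lfloor j/2\rfloor}(\Phi)_\infty+\varepsilon\big)^2+n\varepsilon^2\le\frac{2n}j\big(d_{\lfloor j/2\rfloor}(\Phi)_\infty+2\sqrt n\,\varepsilon\big)^2 .
$$

Comparing the two estimates for the determinant proves the claim, since $2\sqrt2(1+\sqrt2)\sqrt{2e}<16$. ∎
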